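\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\deq}{\coloneqq}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\tri}[1]{\langle #1\rangle}
\newcommand{\Dtv}[2]{D_{\mathsf{TV}}(#1,#2)}
\newcommand{\Dkl}[2]{D_{\mathsf{KL}}(#1\,\|\,#2)}
\newcommand{\Dchis}[2]{D_{\chi^2}(#1\,\|\,#2)}
\newcommand{\CLSI}{C_{\mathsf{LSI}}}
\newcommand{\CPI}{C_{\mathsf{PI}}}
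\newcommand{\Clip}{\mathsf{Clip}}
\newcommand{\Ograd}{\mathsf{O}_{\mathsf{grad}}}
\newcommand{\Ogradn}{\mathsf{O}_{\mathsf{grad}}^{(n)}}
\newcommand{\normal}{\mathsf{N}}

\title{High-accuracy sampling with stochastic gradients, without rejection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Chewi, Daskalakis, and Rakhlin recently proved that stochastic gradients with light tails suffice for high-accuracy log-concave sampling. We give a short, elementary proof of their main upper bound, under the same hypotheses and with the same query complexity, logarithmic factors included. The original proof simulates rejection sampling, which places the gradient estimator inside an exponential. We use instead a fixed-point equation for Gaussian tilts that is \emph{linear} in the gradient. It leads to a Markov chain that draws a Gaussian vector, possibly flips its sign, and rotates toward it. Unbiased noise averages out of this chain, and its error is controlled by a first moment.
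\end{abstract}

\section{Introduction}

We consider sampling from a density $\mu\propto e^{-f}$ on $\R^d$ when only unbiased estimates of $\nabla f$ are available. \citet{CCDR26b} proved that light-tailed noise in these estimates is compatible with \emph{high accuracy}: for a smooth and strongly log-concave target, total variation error $\delta$ costs $\mathrm{polylog}(1/\delta)$ queries. Their main theorem also allows H\"older gradients, general noise tails, and targets that are only log-concave or only satisfy a functional inequality. We give a simpler proof in this full generality.

Their proof uses the proximal sampler \citep{LST21,CCSW22} to reduce the problem to sampling from Gaussian tilts. Each tilt is then handled by first-order rejection sampling (FORS), a Bernoulli factory method of \citet{CCDR26a} whose output has density proportional to $q(x)\exp(\E[W\mid x])$. Here $q$ is a Gaussian proposal and $W$ is a clipped estimator. Most of the work comes from the exponential in this formula. The clipping bias must be bounded in exponential moments, although the noise may have none, and this calls for a reweighting of the noise distribution. R\'enyi divergence estimates are then needed to pass from the proposal to the tilt.

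We know of no simpler proof in later work. \citet{OW26} obtain sharp rates for bounded variance in fixed dimension, again by Poisson rejection. The accelerated samplers of \citet{CCLZ26} and \citet{YGC26} assume exact gradients and call a rejection sampler for their Gaussian tilts.

A different principle is familiar from piecewise deterministic Markov processes: if the condition for stationarity is linear in $\nabla f$, then an unbiased estimate can stand in for $\nabla f$ \citep{BFR19,BGKR20}. We apply this principle to a discrete chain whose convergence is immediate, because it forgets its state with constant probability at every step.

\subsection{Contributions}

Our proof rests on one identity. Let $Z$ have the standard Gaussian law $\gamma$, and let $X\sim e^{-h}\gamma$ be independent of $Z$. Then, for bounded $\psi$,
\begin{equation}\label{eq:identity}
\E\psi(X)=e^{-\pi/2}\E\psi(Z)+\int_0^{\pi/2}e^{-t}\,\E\bigl[(1-\tri{\nabla h(X),Z})\,\psi(X\cos t+Z\sin t)\bigr]\,dt\,.
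\end{equation}
If the inner product is clipped to $[-1,1]$, the right-hand side describes one step of a Markov chain, in which the weight is realized by randomly flipping the sign of $Z$. This step needs a single stochastic gradient, and its error is at most the expected amount lost to clipping. The Bernoulli factory, the exponential moments of the bias, and the comparison between proposal and tilt all disappear.

From this we deduce the guarantees of \citet{CCDR26b} for Gaussian tilts (their Theorem~3.2, our Theorem~\ref{thm:tilt}) and for log-concave sampling (their Theorem~3.4, our Theorem~\ref{thm:main}). In our algorithm, the chain above takes the place of FORS inside the proximal sampler. Apart from textbook facts, we import only the convergence rate of the \emph{exact} proximal sampler, which the original proof also imports. We do not revisit their separate results on value queries, finite sums, and lower bounds.

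Several ingredients are borrowed. The Gaussian rotation behind \eqref{eq:identity} is that of Maurey and Pisier \citep{Pis86}, used for Gaussian tilts by \citet{FYC23} and \citet{CCDR26a,CCDR26b}. The sign flip is the usual way to generate skew-symmetric laws \citep{Azz85}. With a logistic flip probability it underlies the Barker proposal \citep{LZ22} and its approximate stochastic gradient version \citep{MZ24}. Rotation for a random time between velocity updates occurs in the Boomerang sampler \citep{BGKR20}, and inside proximal schemes in \citet{CCLZ26} and \citet{YGC26}. Our contribution is to combine an exponential angle with a linear flip probability through \eqref{eq:identity}, and the short analysis that results.

\section{Preliminaries}

We work in the model of \citet{CCDR26b}.

\begin{assumption}[Stochastic gradient oracle with $\epsilon$-tail]\label{ass:oracle}
A query to $\Ograd(x)$ returns a fresh random vector with mean $\nabla f(x)$. Let $\Ogradn(x)$ be the law of the average of $n$ such queries. For $g\sim\Ogradn(x)$ and $M>0$, the noise $\xi\deq g-\nabla f(x)$ obeys
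\[
\E\bigl[\nrm{\xi}\,\indic\{\nrm{\xi}>M\}\bigr]\le M\,\epsilon_n(M;x)\,.
\]
We put $\epsilon_n(M)\deq\sup_x\epsilon_n(M;x)$.
\end{assumption}

\begin{assumption}[H\"older continuous gradient]\label{ass:holder}
For some $s\in[0,1]$ and $\beta_s\ge0$, and all $x,x'\in\R^d$, we have $\nrm{\nabla f(x)-\nabla f(x')}\le\beta_s\nrm{x-x'}^s$.
\end{assumption}

Both assumptions are in force throughout. When $s=0$, the function $f$ may be merely Lipschitz, with $\nabla f$ a Borel version of its gradient that obeys the bound.

\paragraph{Step size and scaling.}
Fix $M>0$ and $L\ge1$, where $e^{-L}$ will be the accuracy of one step. We require the step size $\eta$ to satisfy
\begin{equation}\label{eq:eta}
\eta^{-1}\ge256\,\Bigl[\bigl(\beta_s^2\,(d+L)^sL\bigr)^{1/(1+s)}+M^2L\Bigr]\,.
\end{equation}
Replacing $f$ by $f(\sqrt\eta\,\cdot)$ and $g$ by $\sqrt\eta\,g$ turns $(\eta,\beta_s,M)$ into $(1,\eta^{(1+s)/2}\beta_s,\sqrt\eta\,M)$. This preserves \eqref{eq:eta}, the tail bounds, and total variation distances, so we may take $\eta=1$ in proofs. Set
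\[
a\deq\frac1{16\sqrt L}\,,\qquad R\deq2\sqrt{d+L}\,.
\]
For $\eta=1$, condition \eqref{eq:eta} gives $M\le a$ and $\beta_sR^s\le a$, and hence
\begin{equation}\label{eq:growth}
\nrm{\nabla f(x)-\nabla f(x')}\le a\max\{1,\nrm{x-x'}/R\}\le a+a\,\nrm{x-x'}\,.
\end{equation}

Our sampler is centered at an approximate proximal point, which we find by fixed-point iteration.

\begin{definition}[Good center]
A point $m$ is a \emph{good center} for $y$ if $\nrm{m+\eta\nabla f(m)-y}\le\frac12\sqrt{\eta/L}$.
\end{definition}

\begin{lemma}\label{lem:center}
Assume \eqref{eq:eta}. Let $m_0=y$ and $m_{j+1}=y-\eta g_j$, where $g_j\sim\Ogradn(m_j)$. The probability that $m_K$ is not a good center for $y$ is at most $\epsilon_n(M)+6\cdot2^{-K}\sqrt{\eta L}\,\nrm{\nabla f(y)}$.
\end{lemma}

This is a variant of \citet[Lemma~2.1]{CCDR26b}, and it treats the noise in the same way. We prove it in Appendix~\ref{app:center}.

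\paragraph{Notation.}
We write $\gamma\deq\normal(0,I)$, $t_+\deq\max\{t,0\}$, and $\Clip(t)\deq\max\{-1,\min\{1,t\}\}$. Distributions are identified with their densities. The symbol $\lesssim$ suppresses universal constants, and $\widetilde O$ also suppresses logarithms.

\section{High-accuracy sampling without rejection}\label{sec:upper}

Section~\ref{ssec:chain} proves \eqref{eq:identity} and turns it into an algorithm. Section~\ref{ssec:tilt} applies the algorithm to Gaussian tilts, and Section~\ref{ssec:main} inserts the result into the proximal sampler. The proofs of the two theorems are in Appendix~\ref{app:proofs}.

\subsection{The flip-and-rotate chain}\label{ssec:chain}

In this subsection, $\nu=e^{-h}\gamma$ is any probability density with $h$ locally Lipschitz and $\E_\nu\nrm{\nabla h}<\infty$.

\begin{lemma}\label{lem:identity}
Identity \eqref{eq:identity} holds for $(X,Z)\sim\nu\otimes\gamma$ and every bounded measurable $\psi$.
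\end{lemma}

\begin{proof}
Let $(U,V)\sim\gamma\otimes\gamma$, and put $U_t\deq U\cos t-V\sin t$ and $V_t\deq U\sin t+V\cos t$. Then $(U_t,V_t)\sim\gamma\otimes\gamma$ and $\dot U_t=-V_t$. Integrating the derivative of $e^{-t-h(U_t)}$ gives\footnote{Each $U_t$ is Gaussian, so almost surely the curve spends zero time in any fixed null set. The chain rule therefore applies for almost every $t$, even if $h$ is only locally Lipschitz.}
\[
e^{-h(U)}=e^{-\pi/2}\,e^{-h(-V)}+\int_0^{\pi/2}e^{-t}\,e^{-h(U_t)}\,\bigl(1-\tri{\nabla h(U_t),V_t}\bigr)\,dt\,.
\]
Multiply by $\psi(U)=\psi(U_t\cos t+V_t\sin t)$ and take expectations. Fubini's theorem applies because $\E_\nu\nrm{\nabla h}<\infty$. The left-hand side becomes $\E_\nu\psi$. The first term on the right becomes $e^{-\pi/2}\E_\gamma\psi$, by independence. In the integral, the factor $e^{-h(U_t)}$ changes the law of $(U_t,V_t)$ to $\nu\otimes\gamma$.
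\end{proof}

The first term of \eqref{eq:identity} is a restart from $\gamma$, and the second is a rotation through an exponentially distributed angle. Algorithm~\ref{alg:chain} carries out these two moves.

\begin{algorithm}[ht]
\caption{Flip and rotate}\label{alg:chain}
\begin{algorithmic}
\STATE \textbf{Input:} Number of steps $K$, distributions $(\mathcal G_x)_{x\in\R^d}$ with means $\nabla h(x)$
\STATE Set $x\gets0$.
\FOR{$j=1,\dotsc,K$}
\STATE Sample $z\sim\gamma$ and $t\sim\mathsf{Exp}(1)$ independently.
\IF{$t\ge\pi/2$}
\STATE Set $x\gets z$.
\ELSE
\STATE Sample $G\sim\mathcal G_x$. With probability $\min\{1,\tri{G,z}_+\}$, replace $z$ by $-z$.
\STATE Set $x\gets x\cos t+z\sin t$.
\ENDIF
\ENDFOR
\STATE \textbf{Output:} $x$
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Flip-and-rotate guarantee]\label{prop:chain}
The output law $\widehat\nu$ of Algorithm~\ref{alg:chain} satisfies
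\[
\Dtv{\nu}{\widehat\nu}\le(4/5)^K+2\E_\nu b\,,\qquad\text{where}\quad
b(x)\deq\E_{Z\sim\gamma}\bigl|\tri{\nabla h(x),Z}-\E_{G\sim\mathcal G_x}\Clip(\tri{G,Z})\bigr|\,.
\]
\end{proposition}

\begin{proof}
Let $P$ be the kernel of one step. Given $G$, let $p(z)$ be the flip probability. Since $\gamma$ is even, the density of $z$ after the flip is
\[
\bigl(1-p(z)+p(-z)\bigr)\,\gamma(z)=\bigl(1-\Clip(\tri{G,z})\bigr)\,\gamma(z)\,.
\]
Thus $\E_{\nu P}\psi$ is the right-hand side of \eqref{eq:identity} with $\E_{G\sim\mathcal G_X}\Clip(\tri{G,Z})$ in place of $\tri{\nabla h(X),Z}$. Taking the supremum over $|\psi|\le\frac12$ and using $1-e^{-\pi/2}\le\frac45$, we get $\Dtv{\nu}{\nu P}\le\frac25\E_\nu b$.

The chain restarts with probability $e^{-\pi/2}\ge\frac15$ regardless of its state, so $P$ contracts total variation by the factor $\frac45$. Hence, for any distribution $\rho$,
\[
\Dtv{\nu}{\rho P}\le\Dtv{\nu}{\nu P}+\Dtv{\nu P}{\rho P}\le\tfrac25\E_\nu b+\tfrac45\,\Dtv{\nu}{\rho}\,.
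\]
Iterate this inequality $K$ times.
\end{proof}

\subsection{Sampling from Gaussian tilts}\label{ssec:tilt}

For $y\in\R^d$, define the Gaussian tilt
\[
\nu_y(x)\propto\exp\Bigl(-f(x)-\frac{\nrm{x-y}^2}{2\eta}\Bigr)\,.
\]
Write a point of $\R^d$ as $m+\sqrt\eta\,x$. In the variable $x$, the tilt has the form $e^{-h}\gamma$, and an unbiased estimator of $\nabla h(x)$ is
\begin{equation}\label{eq:G}
G=\sqrt\eta\,g+\frac{m-y}{\sqrt\eta}\,,\qquad g\sim\Ogradn(m+\sqrt\eta\,x)\,.
\end{equation}

\begin{theorem}[Sampling from Gaussian tilts]\label{thm:tilt}
Assume \eqref{eq:eta}, and let $m$ be a good center for $y$. Run Algorithm~\ref{alg:chain} for $K\ge5L$ steps with the estimator \eqref{eq:G}, and map its output $x$ to $m+\sqrt\eta\,x$. The law $\widehat\nu$ of this point satisfies
\[
\Dtv{\nu_y}{\widehat\nu}\le5e^{-L}+4\E_{x\sim\nu_y}\min\{\epsilon_n(M;x),1\}\,.
\]
\end{theorem}

\begin{remark}[Comparison with FORS]
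Taking $L=\log(5/\delta)$ gives the bound of \citet[Theorem~3.2]{CCDR26b} under their step size condition. Indeed, $(d+L)^s\le d^s+sL/d^{1-s}$, and a center with $\nrm{m+\eta\nabla f(m)-y}\le\eta\varepsilon_{\mathsf{prox}}$ is good once $\eta^{-1}\ge4\varepsilon_{\mathsf{prox}}^2L$. The cost is at most $K$ batches. If the angles are drawn in advance and the steps before the last restart are skipped, the expected cost is at most $e^{\pi/2}-1<4$ batches.
\end{remark}

\begin{remark}[Dimension dependence]
Since $z$ is independent of $G$, clipping is rare when $\nrm G$ is a small multiple of $L^{-1/2}$. For $s=1$, a typical point has $\nrm x\lesssim\sqrt d$, and this displacement contributes about $\eta\beta_1\sqrt d$ to $\nrm G$. This accounts for the factor $\sqrt d$ in the complexity.
\end{remark}

\subsection{Log-concave sampling}\label{ssec:main}

The proximal sampler is the Gibbs sampler for $\bar\pi(x,y)\propto\exp(-f(x)-\nrm{x-y}^2/(2\eta))$. Starting from $X_0\sim\mu_0$, it draws
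\[
Y_k\sim\normal(X_k,\eta I)\,,\qquad X_{k+1}\sim\nu_{Y_k}\,,\qquad k=0,1,\dotsc,N-1\,.
\]
We implement the second draw by running $K$ steps of the iteration in Lemma~\ref{lem:center}, followed by $K$ steps of the sampler in Theorem~\ref{thm:tilt} with center $m_K$. Let $\widehat\mu$ be the law of $X_N$ under this implementation.

\begin{definition}[Poincar\'e and log-Sobolev constants]
The constants $\CPI(\mu)$ and $\CLSI(\mu)$ are the least values of $C$ for which, respectively,
\[
\operatorname{Var}_\mu(\psi)\le C\E_\mu\nrm{\nabla\psi}^2
\qquad\text{and}\qquad
\E_\mu\Bigl[\psi^2\log\frac{\psi^2}{\E_\mu\psi^2}\Bigr]\le2C\E_\mu\nrm{\nabla\psi}^2
\]
hold for all smooth $\psi$ of compact support. Recall that $\CPI(\mu)\le\CLSI(\mu)$.
\end{definition}

Let $\phi_M(\delta)\deq\inf\{n\ge1:\epsilon_n(M)\le\delta/10\}$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:oracle} and~\ref{ass:holder} hold, let $M>0$ and $\delta\in(0,\frac12]$, and assume $\log(1+\Dchis{\mu_0}{\mu})\le\Delta$. With $\Gamma$ as specified below and a large universal constant $C_0$, set
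\[
A\deq d+\Delta+\delta^{-1}+\Gamma\,(\beta_s^{2/(1+s)}+M^2)\,,\qquad L\deq C_0\log A\,,\qquad K\deq\lceil5L\rceil\,.
\]
Choose $\eta$ to give equality in \eqref{eq:eta}, and use the batch size $n=\phi_M(\delta/N)$. In each of the following cases there is an $N$ obeying the stated bound for which $\Dtv{\widehat\mu}{\mu}\le\delta$. Every run makes at most
\[
2KNn\lesssim N\,\phi_M(\delta/N)\log A\qquad\text{queries to }\Ograd\,.
\]
\begin{enumerate}
\item If $s=1$ and $\Gamma\deq\CLSI(\mu)<\infty$, then
\[
N\lesssim\CLSI(\mu)\,\bigl(\beta_1d^{1/2}\log^{3/2}A+(\beta_1+M^2)\log^2A\bigr)\,.
\]
\item If $\Gamma\deq\CPI(\mu)<\infty$, then
\[
N\lesssim\CPI(\mu)\,\bigl((\beta_s^2d^s\log A+\beta_s^2\log^2A)^{1/(1+s)}+M^2\log A\bigr)\,\bigl(\Delta+\log(1/\delta)\bigr)\,.
\]
\item If $\mu$ is log-concave and $\Gamma\deq W_2^2(\mu_0,\mu)$, then
\[
N\lesssim1+\bigl((\beta_s^2d^s\log A+\beta_s^2\log^2A)^{1/(1+s)}+M^2\log A\bigr)\,\frac{W_2^2(\mu_0,\mu)}{\delta^2}\,.
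\]
\end{enumerate}
\end{theorem}

These are the three bounds of \citet[Theorem~3.4]{CCDR26b}, with the same $A$. The additive $1$ in the last case records the rounding of $N$ to a positive integer, which is implicit there.

\begin{remark}[Dependence on $\delta$]
Let $f$ be $\alpha$-strongly convex and $\beta_1$-smooth, so that $\CLSI(\mu)\le1/\alpha$, and write $\kappa\deq\beta_1/\alpha$.
\begin{itemize}
\item If the noise of one query satisfies $\E e^{\nrm\xi/\sigma}\le2$, then $\epsilon_1(M)\le2e^{-M/\sigma}$ for $M\ge\sigma$. We can take $n=1$ and $M=\widetilde O(\sigma)$. The total is $\widetilde O(\kappa\sqrt d+\sigma^2/\alpha)$ queries, which is polylogarithmic in $1/\delta$.
\item If only $\E\nrm\xi^2\le\sigma^2$ is known, then $\epsilon_n(M)\le\sigma^2/(nM^2)$. The choice $M^2=\beta_1\sqrt d$ gives $\widetilde O\bigl(\kappa\sqrt d\,(1+\sigma^2/(\alpha\delta))\bigr)$ queries.
\end{itemize}
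\end{remark}

\section{Conclusion}

A Gaussian tilt solves a fixed-point equation that is linear in the gradient and contains a restart. Linearity removes unbiased noise, the restart gives geometric convergence, and the tails of the noise enter the chain only through the mean loss from clipping. This suffices to recover the main upper bound of \citet{CCDR26b}.

We close with two questions. (1) Is there an equally short argument for stochastic value queries? (2) Can the chain be used to make the accelerated samplers of \citet{CCLZ26} and \citet{YGC26} tolerate gradient noise?

\appendix

\section{Computing a good center}\label{app:center}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
Take $\eta=1$, and write
\[
r_j\deq\nrm{m_j+\nabla f(m_j)-y}\,,\qquad\xi_j\deq g_j-\nabla f(m_j)\,,\qquad e_j\deq\nrm{\xi_j}\,\indic\{\nrm{\xi_j}>M\}\,.
\]
The update gives $\nrm{m_{j+1}-m_j}\le r_j+\nrm{\xi_j}$. By \eqref{eq:growth} and $a\le\frac12$,
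\[
r_{j+1}=\nrm{\nabla f(m_{j+1})-\nabla f(m_j)-\xi_j}\le a+\tfrac12r_j+\tfrac32\nrm{\xi_j}\,.
\]
Since $\nrm{\xi_j}\le a+e_j$, we have $(r_{j+1}-5a)_+\le\frac12(r_j-5a)_++\frac32e_j$. Moreover, $\E e_j\le a\,\epsilon_n(M)$ and $r_0=\nrm{\nabla f(y)}$, so
\[
\E(r_K-5a)_+\le2^{-K}\nrm{\nabla f(y)}+3a\,\epsilon_n(M)\,.
\]
The center $m_K$ is good unless $r_K>8a$. Now apply Markov's inequality, noting that $1/(3a)\le6\sqrt L$.
\end{proof}

\section{Proofs from Section~\ref{sec:upper}}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:tilt}}

Rescale and translate so that $\eta=1$ and $m=0$. Then $\nu\deq\nu_y=e^{-h}\gamma$ with $\nabla h=\nabla f-y$, and $\nrm{\nabla h(0)}\le8a$ because the center is good. Put $w(x)\deq(\nrm x/R-1)_+$. By \eqref{eq:growth},
\begin{equation}\label{eq:gradh}
\nrm{\nabla h(x)}\le9a+a\,w(x)\le(9+\nrm x)/16\,.
\end{equation}

\paragraph{The tilt is concentrated.}
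For $r=\nrm x$, \eqref{eq:gradh} gives $|h(x)-h(x/2)|\le r(9+r)/32\le r^2/8+1/4$. Therefore
\[
\nu(x/2)=\nu(x)\,e^{3r^2/8+h(x)-h(x/2)}\ge\nu(x)\,e^{(r^2-1)/4}\,.
\]
Integrating over $x$ yields $\E_\nu e^{\nrm X^2/4}\le e^{1/4}\,2^d\le e^d$. In particular, $\E_\nu\nrm{\nabla h}<\infty$. For $r\ge R$ we have $r/R-1\le(r^2-R^2)/R^2\le e^{(r^2-R^2)/4}$, and so
\begin{equation}\label{eq:conc}
\E_\nu w\le e^{d-R^2/4}=e^{-L}\,.
\end{equation}

\paragraph{Little is lost to clipping.}
Fix $x$ and write $G=\nabla h(x)+\xi$. By \eqref{eq:gradh} and $M\le a\le1$,
\[
\nrm G\le10a+w(x)+\nrm\xi\,\indic\{\nrm\xi>M\}\,.
\]
Given $G$, the variable $\tri{G,Z}$ has the law of $\nrm G\,\zeta$, with $\zeta\sim\normal(0,1)$ independent of $G$. Since $G$ is unbiased, $|t-\Clip(t)|=(|t|-1)_+$, and $\E|\zeta|\le1$,
\[
b(x)\le\E(\nrm G\,|\zeta|-1)_+\le\E(10a\,|\zeta|-1)_++w(x)+\epsilon_n(M;x)\,.
\]
As $10a\le1$, the first term is at most $\E[|\zeta|\,\indic\{|\zeta|>1/(10a)\}]\le e^{-1/(200a^2)}\le e^{-L}$. When $\epsilon_n(M;x)>1$, we use instead the trivial bound $b(x)\le\nrm{\nabla h(x)}+1\le w(x)+2$. In either case,
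\[
b(x)\le e^{-L}+w(x)+2\min\{\epsilon_n(M;x),1\}\,.
\]
The theorem now follows from Proposition~\ref{prop:chain}, \eqref{eq:conc}, and $(4/5)^{5L}\le e^{-L}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Throughout, $(X_k,Y_k)$ is the exact proximal sampler and $\mu_k$ is the law of $X_k$. We use the following published rates.

\begin{theorem}[{\citealp[Theorems 2--4]{CCSW22}}]\label{thm:ideal}
Let $\eta>0$ and $N\ge1$. If $\CLSI(\mu)<\infty$, if $\CPI(\mu)<\infty$, or if $\mu$ is log-concave, then, respectively,
\begin{gather*}
\Dkl{\mu_N}{\mu}\le\frac{\Dkl{\mu_0}{\mu}}{(1+\eta/\CLSI(\mu))^{2N}}\,,\qquad
\Dchis{\mu_N}{\mu}\le\frac{\Dchis{\mu_0}{\mu}}{(1+\eta/\CPI(\mu))^{2N}}\,,\\
\Dkl{\mu_N}{\mu}\le\frac{W_2^2(\mu_0,\mu)}{N\eta}\,.
\end{gather*}
\end{theorem}

\paragraph{Choice of $N$.}
Take $N\deq1+\lfloor\Gamma T/\eta\rfloor$, where in the three cases
\[
T\deq6\log A\,,\qquad T\deq\Delta+2\log(2/\delta)\,,\qquad T\deq8/\delta^2\,.
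\]
In the first two cases we have $\eta\le\Gamma$. Indeed, if $\bar x$ is the mean of $\mu$, then integration by parts and the Poincar\'e inequality give
\[
d=\E_\mu\tri{X-\bar x,\nabla f(X)-\nabla f(\bar x)}\le\beta_s\,(d\,\CPI(\mu))^{(1+s)/2}\,,
\]
so $\Gamma\ge\CPI(\mu)\ge\beta_s^{-2/(1+s)}\ge\eta$. In these cases, therefore, $N\le2\Gamma T/\eta$ and $(1+\eta/\Gamma)^{-2N}\le e^{-T}$.

Since $\Dkl{\mu_0}{\mu}\le\Delta$ and $A\ge3$, Theorem~\ref{thm:ideal} gives $\Dkl{\mu_N}{\mu}\le\delta^2/8$ in cases 1 and 3, and $\Dchis{\mu_N}{\mu}\le\delta^2/4$ in case 2. Either bound implies $\Dtv{\mu_N}{\mu}\le\delta/4$.

The stated bounds on $N$ follow by substituting $\eta$ and using $(d+L)^s\le d^s+L$. Also, $T\le8A^2$ and $\Gamma/\eta\lesssim A^2L^2$, so $N/\delta\lesssim A^5L^2$. Taking $C_0$ large thus ensures
\begin{equation}\label{eq:L}
e^L\ge\max\{24N/\delta,\ d+\Delta\}\,.
\end{equation}

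\paragraph{The gradient at $Y_k$.}
Now rescale so that $\eta=1$, and let $S\deq Y_k-X_{k+1}$. If the chain starts from $\mu$, then $(X_{k+1},Y_k)\sim\bar\pi$, so $S\sim\gamma$ and $\E e^{\nrm S^2/4}=2^{d/2}\le e^d$. Starting from $\mu_0$ multiplies the law of the trajectory by $\mu_0(X_0)/\mu(X_0)$. For this start, Cauchy--Schwarz gives $\E e^{\nrm S^2/8}\le e^{(\Delta+d)/2}$, and Jensen's inequality gives $\E\nrm S\le2\sqrt{d+\Delta}$.

By \eqref{eq:growth}, $\nu_y$ has Gaussian tails, and integration by parts gives $\E_{\nu_y}\nabla f(X)=\E_{\nu_y}[y-X]$. Using \eqref{eq:growth} again, we obtain $\nrm{\nabla f(y)}\le a+(1+a)\E_{\nu_y}\nrm{y-X}$. Averaging over $y=Y_k$,
\begin{equation}\label{eq:gradY}
\E\nrm{\nabla f(Y_k)}\le3\sqrt{d+\Delta}\,.
\end{equation}

\paragraph{Adding the errors.}
Let $\widehat\nu_y$ be the law of the implemented draw from $\nu_y$, including the random choice of center. By Lemma~\ref{lem:center}, Theorem~\ref{thm:tilt}, and \eqref{eq:gradY},
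\[
\E\Dtv{\nu_{Y_k}}{\widehat\nu_{Y_k}}\le5e^{-L}+5\epsilon_n(M)+18\cdot2^{-5L}\sqrt{L\,(d+\Delta)}\le6e^{-L}+5\epsilon_n(M)\,.
\]
The last step uses $\sqrt{L\,(d+\Delta)}\le e^L$ and $L\ge3$, both of which follow from \eqref{eq:L}.

Replace the exact draws by the implemented ones one at a time, starting with the last. When the draw of $X_{k+1}$ is replaced, $Y_k$ still has its exact law, so the output law moves by at most $\E\Dtv{\nu_{Y_k}}{\widehat\nu_{Y_k}}$. By \eqref{eq:L} and $\epsilon_n(M)\le\delta/(10N)$,
\[
\Dtv{\widehat\mu}{\mu}\le\Dtv{\mu_N}{\mu}+6Ne^{-L}+5N\epsilon_n(M)\le\frac\delta4+\frac\delta4+\frac\delta2=\delta\,.
\]
Finally, each of the $N$ iterations uses at most $2K$ batches of $n$ queries. \qed

\end{document}
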